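\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{problem}[proposition]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A linear syzygy and strong semistability]
{A linear syzygy rules out a Bogomolov type restriction theorem for strong semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proof of Brenner's theorem that the strongly semistable bundle $\Syz(X^a,Y^a,Z^a)$ on the projective plane loses strong semistability on smooth curves of unbounded degree. The single triple $(X,Y,Z)$ serves as the destabilizing syzygy, for every exponent $a$ and in every positive characteristic.
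\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle on a smooth polarized variety is semistable if no nonzero subsheaf has a larger slope $\mu=\deg/\rk$ than the bundle itself. In characteristic $p>0$ it is strongly semistable if its pull-backs under all iterates $F^e$, $e\geq 0$, of the absolute Frobenius morphism are semistable.

How do these properties pass from the projective plane to its curves? By theorems of Mehta--Ramanathan and, in characteristic zero, of Flenner, semistability survives on a general curve of large degree. Bogomolov proved in characteristic zero that stability survives on \emph{every} smooth curve of large degree (see \cite[Chapter 7]{HL} for all three results), and A.~Langer carried this over to characteristic $p$ \cite[Theorem 5.2]{La}. For strong semistability there is a restriction theorem for the generic curve, again due to Langer \cite[Theorem 3.1]{La2}. H.~Brenner showed that there is none for all smooth curves \cite[Proposition 1]{Br}: every bundle $\Syz(X^a,Y^a,Z^a)$ is a counterexample. We reprove this for all $a\geq 1$ and all fields of positive characteristic.

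Brenner selects a degree $d$ prime to $p$ between $ap^{e-1}$ and $3ap^{e-1}/2$, raises the Fermat equation of degree $d$ to the $p$-th power, and regroups the result as a syzygy with coefficients of degree $dp-ap^e$. We go in the opposite direction. We fix the triple $(X,Y,Z)$ once and for all, and take as our curve the locus where it is a syzygy of $X^n,Y^n,Z^n$, with $n=ap^e$. There is then no degree to select and no power of the equation to take. The curve is automatically smooth, and the only inequality needed on it is $n>2$.

The original proof is already short, and what we offer is a reduction of it, not a new counterexample. The bundle, the argument on the plane and the idea of reading a syzygy off a Fermat equation are Brenner's. Our curves are among his, and he singles them out for other computations in \cite[Section 2]{Br}, where he works with the syzygy $(X^p,Y^p,Z^p)$. The linear syzygy was used for $a=1$ on the Fermat quartic in characteristic $3$ by Brenner and A.~Kaid \cite[Example 3.1]{BK}. For $a=1$ it is also implicit in M.~Shen's description of the embedded tangent bundle of the Fermat hypersurface of degree $p^e+1$ (\cite{Sh}, see also \cite[2.2.10]{Ch}). Finally, D.~Brinkmann and Kaid \cite{BrK} describe the Frobenius pull-backs of these bundles on all smooth Fermat curves, relying on the Hilbert--Kunz computations of Han and Monsky. None of these results is used below.

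Section \ref{example} contains the whole proof. Section \ref{remarks} recovers the further information that the original proof provides, and Section \ref{other} shows that the argument does not depend on having monomials.

\section{The example}
\label{example}

Let $K$ be a field of characteristic $p>0$ and $\PP^2=\Proj K[X,Y,Z]$. Twisting affects neither semistability nor strong semistability, so we may work with the bundles $\shE_n=\Syz(X^n,Y^n,Z^n)(n)$, $n\geq 1$, defined by
$$0\lra \shE_n\lra \shO^{3}\xrightarrow{\;X^n,\,Y^n,\,Z^n\;}\shO(n)\lra 0\,.$$
The bundle $\shE_n$ has rank two and determinant $\shO(-n)$. The sequence splits locally, so it remains exact under every pull-back. In particular $F^{e*}\shE_a=\shE_{aq}$ for $q=p^e$, on the plane as well as on any curve in it.

\begin{proposition}[Brenner]
\label{main}
For every $a\geq 1$ the bundle $\Syz(X^a,Y^a,Z^a)$ is strongly semistable on $\PP^2$, and there are smooth curves of arbitrarily large degree on which it is not strongly semistable. One may take the Fermat curves of degree $aq+1$, where $q=p^e\geq 3$.
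\end{proposition}

\begin{proof}
\emph{On the plane.} It suffices to show that every $\shE_n$ is semistable. A subsheaf of rank one has the same degree as its bidual, which is an invertible subsheaf $\shO(-k)\subset\shE_n$. This inclusion is given by forms $f,g,h$ of degree $k$, not all zero, with $fX^n+gY^n+hZ^n=0$. Some monomial must occur in two of the three summands, and so its degree $k+n$ is at least $2n$. Hence $-k\leq -n<-n/2=\mu(\shE_n)$.

\emph{On the curve.} Put $n=aq\geq 3$, and let $C$ be the curve of degree $d=n+1$ given by
$$X\cdot X^n+Y\cdot Y^n+Z\cdot Z^n=0\,.$$
As $p$ divides $n$, the partial derivatives are $X^n,Y^n,Z^n$, so $C$ is smooth. The equation says that the inclusion $(X,Y,Z)\colon\shO_C(-1)\to\shO_C^3$ lands in $\shE_n|C=F^{e*}(\shE_a|C)$. This subsheaf destabilizes, since
$$\mu(\shO_C(-1))=-d>-nd/2=\mu(\shE_n|C)\,.$$
Thus $\shE_a|C$ is not strongly semistable, and $d\to\infty$ as $e\to\infty$.
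\end{proof}

\section{Some remarks}
\label{remarks}

\begin{remark}
Keep the notation of the proof. The triple $(X,Y,Z)$ has no zero, so comparing determinants gives the Harder--Narasimhan filtration
$$0\lra\shO_C(-1)\lra F^{e*}(\shE_a|C)\lra\shO_C(1-aq)\lra 0\,.$$
Its Frobenius pull-backs are again Harder--Narasimhan filtrations. For all $s\geq e$ we therefore have
$$\frac{\mu_{\max}(F^{s*}(\shE_a|C))-\mu_{\min}(F^{s*}(\shE_a|C))}{p^s}
=\frac{(aq+1)(aq-2)}{q}\,.$$
This recovers the observation in \cite[Section 2]{Br} that the failure of strong semistability is unbounded as $C$ varies.
\end{remark}

\begin{remark}
The other curves of \cite{Br} need no $p$-th power of the equation either. Let $aq<d<3aq/2$ with $p\nmid d$, and put $k=d-aq$. On the Fermat curve of degree $d$ the triple $(X^k,Y^k,Z^k)$ embeds $\shO(-k)$ in $\shE_{aq}$, and it destabilizes because $k<aq/2$. Brenner's section is the Frobenius pull-back of this one.
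\end{remark}

\begin{remark}
No syzygy with coefficients of smaller degree can prove the theorem. Indeed, suppose that a nonzero constant triple $(\alpha,\beta,\gamma)$ is a section of $\shE_{aq}$ on a smooth curve $D$. Over $\overline K$ the form $\alpha X^{aq}+\beta Y^{aq}+\gamma Z^{aq}$ is the $q$-th power of a nonzero form of degree $a$. That form vanishes on $D$, so $\deg D\leq a$.
\end{remark}

Like the original proof, ours leaves gaps between the degrees that it reaches.

\begin{problem}
Fix $a$ and $p$. Is there, for every sufficiently large $d$, a smooth plane curve of degree $d$ over $\overline{\mathbb F}_p$ on which $\shE_a$ is not strongly semistable?
\end{problem}

\section{How special are the monomials?}
\label{other}

Since the curve is defined by the syzygy, no particular equation has to be known in advance. With Bertini's theorem in place of the partial derivatives, we obtain the following extension.

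\begin{proposition}
Let $K$ be an infinite field of characteristic $p$, and let $f_1,f_2,f_3\in K[X,Y,Z]$ be forms of degree $a\geq1$ without a common zero in $\PP^2(\overline K)$. Then $\shE=\ker\bigl((f_1,f_2,f_3)\colon\shO^3\to\shO(a)\bigr)$ is strongly semistable. For every $q=p^e\geq3$ there is a smooth curve of degree $aq+1$ on which it is not strongly semistable.
\end{proposition}

\begin{proof}
For any $q=p^e$ put $n=aq$. The forms $f_1^q,f_2^q,f_3^q$ are a regular sequence, so their syzygies are generated by the Koszul relations. Hence $\shO(-k)\subset F^{e*}\shE$ forces $k\geq n$, and $F^{e*}\shE$ is semistable as before.

The nine forms $Xf_i^q,Yf_i^q,Zf_i^q$ define a closed embedding $\PP^2\to\PP^8$, namely the graph of $(f_1^q:f_2^q:f_3^q)$ followed by the Segre embedding. By Bertini's theorem \cite[Theorem II.8.18]{Ha}, the hyperplanes that cut a smooth projective variety over $\overline K$ in a smooth divisor form a dense open set. As $K$ is infinite, one of them is defined over $K$. So there are linear forms $\ell_1,\ell_2,\ell_3$, not all zero, such that $\sum\ell_if_i^q=0$ is a smooth curve $C$ of degree $n+1$. This curve is irreducible and is not a line, so $(\ell_1,\ell_2,\ell_3)$ embeds $\shO_C(-1)$ in $F^{e*}(\shE|C)$. For $n>2$ this subsheaf destabilizes.
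\end{proof}

\end{document}
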